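\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\hB}[1]{\widehat{B(#1)}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Equivariant Contact Squeezing and Solvability]
{Equivariant Contact Squeezing and Solvability of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milin and Sandon proved that a prequantized ball in $\R^{2n}\times S^1$ cannot be made arbitrarily small by contact isotopies commuting with a cyclic group that acts freely on the sphere. We show that a finite group has this non-squeezing property in all its unitary representations without invariant vectors if and only if it is solvable. We also determine exactly which balls can be squeezed equivariantly into which, and whether the sphere is equivariantly orderable, for every representation of a solvable group and for every sufficiently large multiple of a representation of any finite group.
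\end{abstract}

\maketitle

\section{Introduction}

A loop of contactomorphisms of a closed cooriented contact manifold is \textit{positive} if its contact Hamiltonian is everywhere positive. Eliashberg and Polterovich \cite{EP} proved that non-negative isotopies define a partial order on the universal cover of the identity component of the contactomorphism group exactly when no positive loop is contractible. The manifold is then called \textit{orderable}. Symmetry has a strong effect on this property: the standard sphere $S^{2n-1}$ is not orderable for $n\geq2$ \cite{EKP}, whereas projective spaces \cite{Giv,EP} and lens spaces \cite{Milin,San} are. The same contrast appears in the contact squeezing problem. Our aim is to find out which symmetries produce it.

Let $G$ be a finite group and $V\neq0$ a finite-dimensional unitary representation of $G$, with unit sphere $S(V)$ and Liouville form $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$. We give $V\times S^1$, where $S^1=\R/\Z$, the contact structure\footnote{The form used in \cite{San} is $dz+\lambda$. The two conventions are exchanged by $z\mapsto-z$.} $\ker(dz-\lambda)$ and let $G$ act on the first factor. Put $\hB{R}=\{\pi|v|^2<R\}\times S^1$. We say that $\hB{R}$ can be \textit{$G$-squeezed} into $\hB{R'}$ if a compactly supported $G$-equivariant contact isotopy takes the closure of $\hB{R}$ into $\hB{R'}$. We call $S(V)$ \textit{$G$-orderable} if its group of $G$-equivariant contactomorphisms contains no positive contractible loop. Without symmetry the squeezing problem has been solved by Eliashberg \cite{El}, Eliashberg, Kim and Polterovich \cite{EKP}, Chiu \cite{Chiu} and Fraser \cite{Fra}; see also \cite{FSZ}.

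\begin{thm}[\cite{El,EKP,Chiu,Fra}]\label{classical}
Let $G$ be trivial and $V=\C^n$. If $n=1$ then $\hB{R}$ can be squeezed into $\hB{R'}$ if and only if $R<R'$. If $n\geq2$ this is possible if and only if $R<R'$ or $R<1$.
\end{thm}

Milin found that a free cyclic symmetry destroys the flexibility at small scale, and Sandon gave a second proof with generating functions.

\begin{thm}[\cite{Milin,San}]\label{cyclic}
Let $G=\Z_k$, $k\geq2$, act freely on $S(V)$. Then no $\hB{R}$ can be $G$-squeezed into $\hB{R'}$ for all $R'>0$, and $S(V)$ is $G$-orderable.
\end{thm}

Lens spaces have since been equipped with a non-linear Maslov index \cite{GKPS} and with spectral selectors \cite{AAS}. Recently Cant, Kilgore and Zhang \cite{CKZ} proved that the quotient of a contact manifold by a free action of a finite group is orderable whenever the action extends to a non-free action on an aspherical filling. All these results concern actions that are free on the contact manifold. They might suggest that Theorem \ref{cyclic} holds whenever the origin is the only fixed point of $G$ in $V$. We will see that this depends on the group.

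We call $V$ \textbf{rigid} if $S(V)$ is $G$-orderable and $\hB{R}$ can be $G$-squeezed into $\hB{R'}$ only when $R<R'$. We call $V$ \textbf{flexible} if $S(V)$ is not $G$-orderable and $\hB{R}$ can be $G$-squeezed into $\hB{R'}$ exactly when $R<R'$ or $R<1$. In the flexible case the symmetry thus imposes no restriction beyond Theorem \ref{classical}. Equivariant isotopies preserve the fixed set of every subgroup, so there are two visible sources of rigidity, a circle and a lens space:
\begin{itemize}
\item[(C)] some subgroup $H\subset G$ has $\dim_{\C}V^H=1$;
\item[(L)] there are a subgroup $H\subset G$ and a normal subgroup $K\subset H$ of prime index such that $V^K\neq0$ and $V^H=0$.
\end{itemize}
Say that a subrepresentation $V_0\subset V$ is \textit{full} if every subgroup that fixes a non-zero vector of $V$ also fixes a non-zero vector of $V_0$. An example is the sum of one copy of each irreducible constituent. We use the same term for real representations.

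\begin{thm}\label{main}
\textup{(a)} If $V$ satisfies \textup{(C)} or \textup{(L)} then it is rigid.

\textup{(b)} If $V$ satisfies neither \textup{(C)} nor \textup{(L)} then it is flexible, provided that one of the following holds:
\begin{itemize}
\item[(i)] $G$ is solvable;
\item[(ii)] $V=W\otimes\C$ for a real representation $W$ containing three copies of a full subrepresentation;
\item[(iii)] $V$ contains $2|G|+2$ copies of a full subrepresentation.
\end{itemize}
\end{thm}

In particular, for every $G$, every $V$ and every $m\geq2|G|+2$, the representation $V^{\oplus m}$ is rigid if $V$ satisfies (L) and flexible otherwise. If $V$ is a complexification then $m\geq3$ suffices. The theorem also identifies the groups to which Theorem \ref{cyclic} extends.

\begin{cor}\label{solvable}
If $G$ is solvable then $V$ is rigid when $\dim_{\C}V^G\leq1$ and flexible otherwise. If $G$ is not solvable then it has a flexible representation with $V^G=0$. Hence equivariant non-squeezing holds in all representations without invariant vectors if and only if $G$ is solvable.
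\end{cor}

For example, $A_5$ acts on $\C^{27}$ fixing only the origin, and yet $S^{53}$ carries an equivariant positive contractible loop and every $\hB{R}$ with $R<1$ can be made arbitrarily small equivariantly. We expect Theorem \ref{main}(b) to hold without any of the hypotheses (i)--(iii), but we have not proved this. The cases that remain open are representations of non-solvable groups with small multiplicities.

Part (a) is a short deduction from Theorems \ref{classical} and \ref{cyclic}, and case (i) is an equivariant form of the squeezing theorem of \cite{EKP}. The main new results are (ii) and (iii). Their proof compares two estimates. An invariant polynomial of degree $d$ defines an open book on $S(V)$, and we show that a non-negative loop which is positive along the skeleton of a page contains, up to a suitable homotopy, a Reeb arc of any length less than $1/d$. On the other hand, if $V$ contains $m$ copies of $V_0$ then the Reeb loop, which has length $1$, contains $m$ rotations of $V_0$. These rotations are stationary on $V_0^{\perp}$, and to make them positive we use an equivariant map from the large sphere $S(V_0^{\perp})$ to the small sphere $S(V_0)$. For lens spaces the Borsuk--Ulam theorem forbids such a map, but it exists when (L) fails. For large $m$ the Reeb loop then contains a Reeb arc longer than itself, and by repetition it becomes as positive as we wish.

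Several ingredients come from earlier work. The passage from positive paths to domains, and the idea of multiplying a rotation by a conjugate with displaced zero set, are from \cite{EP,EKP}. Central positive loops were used to obtain conjugation invariant bounds in \cite{FPR}. Flows that compress the complement of a skeleton were used by Courte and Massot \cite{CM}, and by Hedicke and Shelukhin \cite{HS} to prove non-orderability. The equivariant maps come from the classical work of Conner and Floyd \cite{CF}, Dress \cite{Dr} and Oliver \cite{Ol} on actions without fixed points.

In Section \ref{domains} we reduce flexibility to a statement about homotopies of the Reeb loop. Section \ref{equivariant} contains the equivariant constructions: the maps between spheres in \ref{maps}, the flow of an invariant polynomial in \ref{flow}, and the extraction of Reeb arcs in \ref{arcs}. In Section \ref{proofs} we prove Theorem \ref{main} and Corollary \ref{solvable}.

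\section{Loops of Contactomorphisms and Domains of $V\times S^1$}\label{domains}

We identify coorientation preserving contactomorphisms of $S(V)$ with diffeomorphisms of $V\setminus0$ that preserve $\lambda$ and commute with positive dilations. Let $\cC$ be the identity component of the group of $G$-equivariant ones. A \textit{Hamiltonian} will be a smooth $G$-invariant function $F$ on $V\setminus0$, homogeneous of degree $2$ and possibly time dependent. Its vector field is $i\nabla F$, the gradient being taken for the real inner product $\langle\cdot,\cdot\rangle$. A \textit{path} is a smooth map $[0,1]\to\cC$ starting at the identity, and a \textit{loop} is a path that also ends there. Homotopies are smooth and fix the endpoints.

A path $\phi$ is generated by the Hamiltonian $F_t=\lambda(\dot\phi_t)\circ\phi_t^{-1}$. If $\psi$ is generated by $F'$ and $g\in\cC$, then $\phi_t\psi_t$ and $g^{-1}\phi_tg$ are generated respectively by
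\begin{equation}\label{product}
F_t+F'_t\circ\phi_t^{-1}\qquad\text{and}\qquad F_t\circ g.
\end{equation}
The Reeb flow $e_t(v)=e^{2\pi it}v$ is generated by $E=\pi|v|^2$, and we write $e$ for the loop $(e_t)_{t\in[0,1]}$.

To a positive $1$-periodic Hamiltonian $F$, extended by $0$ at the origin, we associate the domain $\cU(F)=\{(v,z)\in V\times S^1\,|\,F_z(v)<1\}$. Thus $\hB{R}=\cU(E/R)$. The next lemma is \cite[Lemma 1.21]{EKP}. We recall the proof to show that it is equivariant.

\begin{lemma}\label{isotopy}
Let $F^s$, $s\in[0,1]$, be a smooth family of positive $1$-periodic Hamiltonians with the same time-$1$ map. Then a compactly supported equivariant contact isotopy takes $\cU(F^0)$ onto $\cU(F^1)$.
\end{lemma}

\begin{proof}
Let $\phi^s_t$ be the flow of $F^s$. Then $\chi^s_t=\phi^s_t(\phi^0_t)^{-1}$ is $1$-periodic in $t$, and by (\ref{product}) its Hamiltonian $D^s$ satisfies $D^s_t\circ\chi^s_t=F^s_t\circ\chi^s_t-F^0_t$. Put
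$$
u^s(v,z)=1+D^s_z\big(\chi^s_z(v)\big),\qquad \Psi^s(v,z)=\Big(\frac{\chi^s_z(v)}{\sqrt{u^s(v,z)}},\,z\Big).
$$
On $\partial\cU(F^0)$ we have $u^s=F^s_z(\chi^s_z(v))>0$. Hence $\Psi^s$ is an equivariant embedding of a neighborhood of $\partial\cU(F^0)$, and it maps this hypersurface onto $\partial\cU(F^s)$. Moreover $\Psi^0$ is the inclusion and
$$
(\Psi^s)^*(dz-\lambda)=dz-\frac{\lambda+(u^s-1)\,dz}{u^s}=\frac{dz-\lambda}{u^s}.
$$
Cutting off the contact Hamiltonian of $s\mapsto\Psi^s$ by an invariant function gives the required isotopy.
\end{proof}

If $a$ is a positive function on $S^1$ with mean value $\bar a$, the lemma applies to the linear interpolation between $a(t)E$ and $\bar aE$. So $\cU(aE)$ is equivariantly isotopic to $\hB{1/\bar a}$.

Consider now the following property of $V$.
\begin{itemize}
\item[$(\star)$] For all $\epsilon>0$ and $N>0$ there is a homotopy of loops $\phi^s$ with $\phi^0=e$ whose Hamiltonians satisfy $F^s\geq-\epsilon E$ and $F^1_t\geq c(t)E$, where $c\geq-\epsilon$ is a smooth function with $\int_0^1c\geq N$.
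\end{itemize}

\begin{prop}\label{star}
If $V$ has property $(\star)$ then it is flexible.
\end{prop}

\begin{proof}
After a time change with derivative in $[0,2]$, which at most doubles $\epsilon$, we may assume that $c$ and all the $F^s$ vanish near $t=0,1$. Then $F^0_t=c_0(t)E$, where $c_0\geq0$ has integral $1$. Let $\bar c=\int_0^1c$.

First take $N=2$ and put $\vartheta(t)=\int_0^t(\bar c-1-c)$, so that $\vartheta(1)=-1$. The loop $e_{\vartheta(t)}\phi^1_t$ is contractible, and its Hamiltonian is at least $(\bar c-1)E>0$. Hence $S(V)$ is not $G$-orderable.

Next let $R<1$, put $\eta=1/R-1$ and take $\epsilon<\eta$. The paths $e_{\eta t}\phi^s_t$ all end at $e_\eta$. Their Hamiltonians $\eta E+F^s_t\circ e_{-\eta t}$ are positive and extend smoothly to $1$-periodic ones. By Lemma \ref{isotopy}, an equivariant isotopy takes $\cU((\eta+c_0)E)$ into $\cU((\eta+c)E)$. The first domain is equivariantly isotopic to $\hB{R}$, and the second to $\hB{1/(\eta+\bar c)}\subset\hB{1/N}$. Since $N$ is arbitrary, $\hB{R}$ can be $G$-squeezed into every $\hB{R'}$. Finally, if $R\geq1$ and $R'\leq R$ then there is no squeezing by Theorem \ref{classical}.
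\end{proof}

\section{Equivariant Maps and Equivariant Contact Flows}\label{equivariant}

\subsection{Maps between representation spheres}\label{maps}

For a real orthogonal representation $U$ let $\cH(U)$ be the set of subgroups $H\subset G$ with $U^H\neq0$. Condition (L) depends only on this set, so it makes sense for $U$. The following fact belongs to the theory developed in \cite{CF,Dr,Ol}. We prove it in the form that we need.

\begin{prop}\label{compress}
Let $U$ and $U'$ be non-zero real representations with $\cH(U')\subset\cH(U)$, and suppose that $U$ does not satisfy \textup{(L)}. Then there is a smooth equivariant map $k:U'\setminus0\to U\setminus0$ which is homogeneous of degree $1$.
\end{prop}

\begin{proof}
Since (L) fails, if $H\in\cH(U)$ is normal in a subgroup $H'$ and $H'/H$ is cyclic then $H'\in\cH(U)$. Give $S=S(U)$ and $S(U')$ finite $G$-CW structures \cite{Ill}.

We first construct an equivariant map $h:S\to S$ whose restriction $S^H\to S^H$ is null-homotopic for all $H\in\cH(U)$. Each such $S^H$ is the fixed sphere of an isotropy group of $S$, so it is enough to treat isotropy groups. We do this one conjugacy class at a time, larger groups first, keeping $h$ cellular. Let $H$ be the next group, and put $\Sigma=S^H$, $q=\dim\Sigma$ and $\Gamma=N_G(H)/H$. The map $h$ is already defined on the subcomplex $\Sigma'\subset\Sigma$ of points with isotropy larger than $H$. This is a union of spheres of dimension less than $q$, and $\Gamma$ acts freely on $\Sigma\setminus\Sigma'$. For $\gamma\neq1$ in $\Gamma$ the sphere $\Sigma^\gamma\subset\Sigma'$ is non-empty, by the first sentence of the proof, and $h$ is null-homotopic on it.

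If $q=0$ then $\Sigma'$ is empty, hence $\Gamma$ is trivial, and we let $h$ be constant on $\Sigma$. If $q>0$ then, since $\Sigma$ is $(q-1)$-connected, $h$ extends to a cellular $\Gamma$-equivariant map $\Sigma\to\Sigma$. For a cell $\sigma$ of $\Sigma$ let $n_\sigma$ be the coefficient of $\sigma$ in the chain $h_*\sigma$. It depends only on the $\Gamma$-orbit of $\sigma$. By the Hopf trace formula the Lefschetz numbers satisfy
$$
\sum_{\gamma\in\Gamma}\mathrm{Lef}(h|_{\Sigma^\gamma})=\sum_\sigma(-1)^{\dim\sigma}|\Gamma_\sigma|\,n_\sigma\equiv0\pmod{|\Gamma|},
$$
where $\Gamma_\sigma$ is the stabilizer of $\sigma$. The term with $\gamma=1$ is $1+(-1)^q\deg(h|_\Sigma)$, and all the other terms are $1$. So $|\Gamma|$ divides $\deg(h|_\Sigma)$. Now pinch off a $q$-sphere from a $q$-cell, map it to $\Sigma$ with degree $a$, and repeat this equivariantly on the translates of the cell. This changes the degree by $a|\Gamma|$, because each $\gamma$ acts with the same orientation sign on source and target. We can therefore make the degree zero, and then $h|_\Sigma$ is null-homotopic. Extending $h$ equivariantly to $G\cdot\Sigma$ completes the induction.

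We now build an equivariant map $k:S(U')\to S$ cell by cell. Suppose that $k$ is defined on a subcomplex to which a cell $G/H\times D^j$ is attached. Then $H\in\cH(U)$, so $S^H\neq\emptyset$, and $k$ sends the attaching sphere into $S^H$. After replacing $k$ by $h\circ k$ this sphere is null-homotopic in $S^H$, so $k$ extends over the cell. Finally we approximate $k$ by a smooth map to $U$, average over $G$, and extend homogeneously.
\end{proof}

\subsection{The contact flow of an invariant polynomial}\label{flow}

Call a $G$-invariant homogeneous complex polynomial $P$ on $V$, of degree $d\geq1$, \textit{non-singular} if $\partial P=(\partial_1P,\dots,\partial_nP)$ has no zero in $V\setminus0$. There is always one of degree $|G|$. Indeed, the invariant polynomials $v\mapsto\prod_{\gamma\in G}l(\gamma v)$, with $l$ a linear form, have no common zero in $V\setminus0$. So the invariants of degree $|G|$ form a linear system without base points on $\mathbb{P}(V)$, and a generic member is non-singular by Bertini's theorem.

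Fix a non-singular $P$ of degree $d$. Let $g_s\in\cC$ be the flow of the Hamiltonian $|v|^{2-d}\re P$, and $\bar g_s$ the induced flow on $S(V)$. Put $f=|v|^{-d}\im P$, and let $L_\pm\subset S(V)$ be the set of points whose whole $\bar g$-orbit lies in $\{\pm f>0\}$. These sets play the role of the skeleta of two opposite pages of the Milnor open book.

\begin{lemma}\label{dynamics}
The sets $L_\pm$ are compact, and $\pm P$ takes values in $i\R_{>0}$ on $L_\pm$. If $A\subset S(V)\setminus L_-$ is compact then, as $s\to+\infty$, we have $|g_s(v)|\to\infty$ and $\mathrm{dist}(\bar g_s(v),L_+)\to0$ uniformly for $v\in A$. The same holds for $s\to-\infty$ with $L_+$ and $L_-$ exchanged.
\end{lemma}

\begin{proof}
At a point $v\in S(V)$ the Hamiltonian vector field is $i\,\overline{\partial P}+(2-d)(\re P)\,iv$. By Euler's identity, the derivatives of $\log|v|$ and $f$ along it are
$$
(\log|v|)^{\textstyle\cdot}=d\cdot f,\qquad \dot f=|\partial P|^2-d^2|P|^2+2d\,(\re P)^2 .
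$$
Euler's identity also gives $|\partial P|\geq d|P|$ on $S(V)$, so $\dot f\geq0$. Where $f=0$ we have either $\re P\neq0$, or $P=0$ and $\partial P\neq0$. In both cases $\dot f>0$. Hence there is $c>0$ such that $\dot f\geq c$ on $\{|f|\leq c\}$.

It follows that an orbit which meets $\{|f|\leq c\}$ comes from $\{f<-c\}$ and then enters $\{f>c\}$ and stays there. So $L_+$ is the intersection of the decreasing family of compact sets $\bar g_s(\{f\geq c\})$. The increasing open sets $\bar g_{-s}(\{f>c\})$ cover $S(V)\setminus L_-$, hence $\bar g_{s_0}(A)\subset\{f>c\}$ for some $s_0$. From then on $\bar g_s(A)$ approaches $L_+$, and $\log|g_s(v)|$ grows with speed at least $dc$.

If $v\in L_+$ then $|g_s(v)|\to0$ as $s\to-\infty$. The Hamiltonian is conserved and homogeneous, so it vanishes at $v$. Thus $\re P(v)=0$, while $\im P(v)>0$. The remaining assertions follow by replacing $P$ with $-P$.
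\end{proof}

\begin{lemma}\label{conjugate}
Let $F$ range over a compact family of Hamiltonians.
\begin{itemize}
\item[(a)] If every $F$ is positive on $L_+$, then $F\circ g_s\to+\infty$ as $s\to+\infty$, uniformly in $F$ and on compact subsets of $S(V)\setminus L_-$.
\item[(b)] If every $F$ is non-negative on a fixed open neighborhood $O$ of $L_+$ in $S(V)$, and $\epsilon>0$, then for large $s$ we have $F\circ g_s\geq-\epsilon E$ for all $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{dynamics} and the identity $F(g_s(v))=|g_s(v)|^2F(\bar g_s(v))$. For (b), choose $M$ with $F\geq-ME$ for all $F$. If $F(w)<0$ for $w=g_s(v)$, then $w/|w|$ lies in the compact set $S(V)\setminus O$. By Lemma \ref{dynamics} we have $|v|=|g_{-s}(w)|\geq C_s|w|$, where $C_s\to\infty$ does not depend on $w$. Hence $F(w)\geq-MC_s^{-2}E(v)$.
\end{proof}

\subsection{Extracting Reeb arcs from a loop}\label{arcs}

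The concatenation $\phi*\psi$ of two paths runs first through $\phi_t$ and then through $\psi_t\phi_1$, both reparametrized so as to be stationary near their endpoints. Up to this time change, its Hamiltonian is that of $\phi$ followed by that of $\psi$. For non-negative loops we write $\phi\simeq\psi$ if they are homotopic through non-negative loops. By (\ref{product}), non-negative loops $\phi,\psi$ satisfy
\begin{equation}\label{rules}
(\phi_t\psi_t)\simeq\phi*\psi\qquad\text{and}\qquad g^{-1}\phi g\simeq\phi\quad\text{for all }g\in\cC.
\end{equation}
For the first relation one reparametrizes the two factors independently, and for the second one joins $g$ to the identity.

\begin{prop}\label{key}
Let $P$ be non-singular of degree $d$. Suppose that $e\simeq\ell'*\ell*\dots*\ell$ with $j>d$ copies of $\ell$, where $\ell$ and $\ell'$ are non-negative loops and the Hamiltonian of $\ell$ is positive on $L_+$ at all times. Then $V$ has property $(\star)$.
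\end{prop}

\begin{proof}
Choose a rational number $r$ with $1/j<r<1/d$ and put $L=e_{-r/2}(L_+)$. Call a path, or a homotopy of paths, \textit{admissible} if all its Hamiltonians are non-negative on one fixed neighborhood of $L$. The admissible homotopy classes of admissible paths form a monoid under concatenation. The class of an admissible loop is central in this monoid: we can insert the loop into a path at time $s$ and let $s$ go from $0$ to $1$, which only reorders the Hamiltonians in time. For $a\geq0$ let $\se_a$ be the class of the Reeb arc $t\mapsto e_{at}$. Then $\se_a\se_b=\se_{a+b}$.

\smallskip
\textit{Step 1. There is a class $x$ with $[\ell]=x\,\se_r$.} We have $P\circ e_t=e^{2\pi idt}P$ and $dr<1$. By Lemma \ref{dynamics}, $e_t(L_+)$ is therefore disjoint from $L_-$ for $|t|\leq r/2$. So $L$ has a compact neighborhood $O$ such that $A=\bigcup_{0\leq t\leq r}e_t(O)$ is disjoint from $L_-$. Replacing $\ell$ by $g_s^{-1}\ell g_s$ does not change its class, by (\ref{rules}). By Lemma \ref{conjugate}(a) we may thus assume that its Hamiltonian $F$ satisfies $F>rE$ on $A$. For $a\in[0,r]$ the path $\chi^a_t=e_{-at}\ell_t$ has Hamiltonian
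$$
F_t\circ e_{at}-aE,
$$
which is positive on $O$. Hence the loops $\chi^a*(e_{at})$ form an admissible homotopy. For $a=0$ their class is $[\ell]$ and for $a=r$ it is $[\chi^r]\,\se_r$. We take $x=[\chi^r]$.

\smallskip
\textit{Step 2. For arbitrarily large integers $N'$ there is an admissible loop $\psi$ with $\se_1=[\psi]\,\se_{N'}$.} We have $[\ell]^p=x^p\se_{pr}$ for all $p\geq1$. This follows by induction, since $[\ell]$ is central and so
$$
x^p\se_{pr}[\ell]=x^p[\ell]\,\se_{pr}=x^{p+1}\se_{(p+1)r}.
$$
Put $y=[\ell']x^j$ and $\delta=jr-1>0$. The hypothesis gives $\se_1=[\ell'][\ell]^j=y\,\se_1\se_\delta$. Substituting this identity into itself we obtain
$$
\se_1=y^p\,\se_{1+p\delta}\qquad\text{for all }p\geq1.
$$
As $\delta$ is rational, $N'=1+p\delta$ is an integer for infinitely many $p$. For such $p$, comparing endpoints shows that $y^p$ is the class of a loop $\psi$.

\smallskip
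\textit{Step 3. Conclusion.} Given $\epsilon$ and $N$, take $N'\geq N+\epsilon$ and an admissible homotopy from $e$ to $\psi*(e_{N't})$. Conjugate the whole homotopy by $g=e_{-r/2}\,g_s\,e_{r/2}$. If $F$ is one of its Hamiltonians then $F\circ e_{-r/2}$ is non-negative on a fixed neighborhood of $L_+$. By Lemma \ref{conjugate}(b), for large $s$ all the conjugated Hamiltonians $F\circ g$ are at least $-\epsilon E$. The new homotopy goes from $g^{-1}eg$ to $(g^{-1}\psi g)*(g^{-1}e_{N't}\,g)$. By (\ref{rules}) we can undo the conjugation of the two Reeb loops through non-negative loops. This gives a homotopy from $e$ to $(g^{-1}\psi g)*(e_{N't})$ with Hamiltonians at least $-\epsilon E$. The Hamiltonian of the last loop is at least $(c_1(t)-\epsilon)E$, where $c_1\geq0$ is the speed of its Reeb part and has integral $N'$. So $(\star)$ holds with $c=c_1-\epsilon$.
\end{proof}

\section{The Equivariant Non-Squeezing and Squeezing Theorems}\label{proofs}

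\subsection{Rigid representations}

We prove Theorem \ref{main}(a). For every subgroup $K$, equivariant contact isotopies restrict to $S(V^K)$ and to $V^K\times S^1$. The restrictions commute with the normalizer of $K$, and the restriction of a positive contractible loop is positive and contractible. If (C) holds we restrict to $V^H\cong\C$. A positive loop of diffeomorphisms of the circle is not contractible, and the assertion on squeezing is the case $n=1$ of Theorem \ref{classical}.

If (L) holds then $H/K\cong\Z_p$ acts freely on $S(V^K)$. By restriction we may assume that $G=\Z_p$ acts freely on $S(V)$, and orderability is part of Theorem \ref{cyclic}. Suppose that $\hB{R}$ can be $G$-squeezed into $\hB{R'}$ with $R'\leq R$. By compactness we may assume that $R'<R$. Lift the isotopy to $V\times\R/m\Z$ and identify this cover with $V\times S^1$ by the equivariant contactomorphism $(v,z)\mapsto(v/\sqrt m,z/m)$. We obtain a $G$-squeezing of $\hB{R/m}$ into $\hB{R'/m}$ for every $m\geq1$. For all $m\geq m_0$, say, we have $R'/m<R/(m+1)$. Composing these squeezings for $m=m_0,m_0+1,\dots$ makes $\hB{R/m_0}$ arbitrarily small, contrary to Theorem \ref{cyclic}. \qed

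\medskip
Note that if a solvable subgroup $H$ has $V^H=0$ then (L) holds. Indeed, along a subnormal series from $1$ to $H$ with quotients of prime order, the fixed subspace goes from $V\neq0$ to $0$, and so it drops to $0$ at some step.

\subsection{Flexible representations}

We prove Theorem \ref{main}(b). By Propositions \ref{star} and \ref{key}, it suffices to find $P$, $\ell$ and $j$ as in Proposition \ref{key}.

Given a subrepresentation $V_0$, write $v=v_0+v'$ with $v_0\in V_0$ and $v'\in V'=V_0^\perp$. Let $\rho$ be the loop $\rho_t(v)=e^{2\pi it}v_0+v'$, whose Hamiltonian is $\pi|v_0|^2$. Suppose that $V$ contains $m$ copies of $V_0$, which we may take mutually orthogonal. The rotations of these copies are conjugate to $\rho$ by elements of the connected group $U(m)\subset\cC$. The loop $e$ is the pointwise product of these $m$ rotations and of the rotation $\ell'$ of the orthogonal complement of all the copies. So (\ref{rules}) gives
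\begin{equation}\label{split}
e\simeq\ell'*\underbrace{\rho*\dots*\rho}_{m}.
\end{equation}

\smallskip
\textit{Case} (i). Since $G$ is solvable and (L) fails we have $V^G\neq0$, and since (C) fails we have $\dim_{\C}V^G\geq2$. Let $V_0\subset V^G$ be a line, so that (\ref{split}) holds with $m=2$. Let $P$ be a linear coordinate on $V_0$, extended by zero on $V'$. It is non-singular of degree $d=1$. As $P\neq0$ on $L_+$, the Hamiltonian of $\rho$ is positive there. We take $\ell=\rho$ and $j=2$.

\smallskip
\textit{Case} (ii). Write $v=x+iy$ with $x,y\in W$, and let $P=i\big(|x|^2-|y|^2+2i\langle x,y\rangle\big)$. This is $i$ times the complexified quadratic form of $W$, and is non-singular of degree $d=2$. Its flow is $g_s(x+iy)=e^{2s}x+ie^{-2s}y$, so $L_+=S(W)$.

Let $U\subset W$ be a full subrepresentation that occurs three times, and put $V_0=U\otimes\C$. Then (\ref{split}) holds with $m=3$. Write $W=U\oplus W'$ and $x=x_0+x'$. We have $\cH(W')\subset\cH(V)=\cH(U)$, so Proposition \ref{compress} provides a map $k:W'\setminus0\to U\setminus0$. Using an invariant cut-off function, choose a Hamiltonian equal to $\langle x_0,k(x')\rangle$ near $W'\setminus0$, and let $\theta$ be its flow at a small time $\tau>0$. For $x\in S(W)$ near $S(W')$, the $V_0$-component of $\theta(x)$ is $x_0+i\tau k(x')\neq0$. On the rest of $S(W)$ the norm of $x_0$ is bounded below, so this component is again non-zero if $\tau$ is small. Hence the Hamiltonian $\pi|v_0\circ\theta|^2$ of the loop $\ell=\theta^{-1}\rho\,\theta\simeq\rho$ is positive on $L_+$. We take $j=3$.

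\smallskip
\textit{Case} (iii). Let $P$ be non-singular of degree $d=|G|$, and let $V_0$ be a full subrepresentation that occurs $m=2d+2$ times. We have $\cH(V')\subset\cH(V)=\cH(V_0)$, so Proposition \ref{compress} provides a map $k:V'\setminus0\to V_0\setminus0$. Choose a Hamiltonian equal to $\langle v_0,k(v')\rangle$ near $V'\setminus0$. Along $V'\setminus0$ its vector field is $ik(v')$, which is nowhere tangent to $V'$. Hence its flow $\theta$ at a small positive time moves $V'\setminus0$ off $V'$. By (\ref{product}), the loop $\ell_t=\rho_t\,\theta^{-1}\rho_t\,\theta$ has Hamiltonian
$$
\pi|v_0|^2+\pi|v_0\circ\theta\circ\rho_{-t}|^2 .
$$
The first term vanishes only on $V'$. There $\rho_{-t}$ is the identity and the second term is positive. So $\ell$ is a positive loop. By (\ref{rules}) we have $\ell\simeq\rho*\rho$, and by (\ref{split}) we can take $j=d+1$. \qed

\subsection{Solvable and non-solvable groups}

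We prove Corollary \ref{solvable}. Let $G$ be solvable. If $\dim_{\C}V^G$ is $0$ or $1$ then (L) or (C) holds respectively, and $V$ is rigid. If it is at least $2$ then neither holds, and $V$ is flexible by case (i).

If $G$ is not solvable, the last term $D$ of its derived series is non-trivial and satisfies $D=[D,D]$. Let $U$ be the orthogonal complement of the $D$-fixed vectors in the real regular representation of $G$. For every subgroup $H$ we have
$$
\dim U^H=[G:H]-[G:HD],
$$
so $U^H=0$ if and only if $D\subset H$. In particular $U\neq0$ and $U^G=0$. If $D\subset H$ and $K$ is normal of prime index in $H$, then $D=[D,D]\subset[H,H]\subset K$. Hence (L) fails for $V=U\otimes\C^3$. Condition (C) fails too, because all fixed subspaces have dimension divisible by $3$. So $V$ is flexible by case (ii), and $V^G=0$. \qed

\medskip
The case $G=A_5$ shows how close Theorem \ref{main} can come to a complete answer. All irreducible representations of $A_5$ are complexifications. Let $V^G=0$, and let $m_4$ and $m_5$ be the multiplicities in $V$ of the irreducible representations of dimensions $4$ and $5$. The maximal subgroups of $A_5$ are, up to conjugation, $A_4$, the dihedral group of order $10$, and $S_3$. Their fixed subspaces in $V$ have dimensions $m_4$, $m_5$ and $m_4+m_5$. If $\min(m_4,m_5)\leq1$ then (C) or (L) holds, and $V$ is rigid. If $\min(m_4,m_5)\geq3$ then every proper subgroup fixes a subspace of dimension at least $3$. Since $A_5$ has no normal subgroup of prime index, neither (C) nor (L) holds, and $V$ is flexible by case (ii). The smallest such $V$ is the representation on $\C^{27}$ mentioned in the introduction. For this group only the case $\min(m_4,m_5)=2$ is left undecided.

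\end{document}
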